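# Exact resolution of unity and scattering matrix for three magnons in an infinite $XX$ chain with finite-range Ising interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the three-magnon problem for the infinite $XX$ chain with an arbitrary Ising interaction of finite range $R$. The Green function, a complete orthonormal system of scattering states, the bound-state equation and the scattering matrix are expressed through complete elliptic integrals. The scattering matrix differs from the factorized one by an operator of rank at most $2R-2$. For the next-neighbor chain this rank is generically two, and the known discrete-diffractive Bethe states miss exactly the two diffracting channels. The solution also covers three bosons in the Bose–Hubbard chain. Finally, we construct exact non-diffracting states for any number of magnons.

## 1 Introduction

In a non-integrable chain a collision of three magnons redistributes their wave numbers, so a single Bethe wave is generally not an eigenfunction. Bibikov [1,2] found that certain finite sums of Bethe waves with a common energy and total wave number are nevertheless eigenfunctions. This is the degenerative discrete-diffractive (DDD) Bethe ansatz. He left open the resolution of unity, the three-magnon scattering and the four-magnon problem. Here we solve the first two problems and extend the construction, in a confluent form, to any number of magnons. The Hamiltonian is

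$$
\hat H=-\sum_{n}\Big[\frac J2\big({\bf S}^+_n{\bf S}^-_{n+1}+{\bf S}^-_n{\bf S}^+_{n+1}\big)+\sum_{r=1}^RJ_r\Big({\bf S}^z_n{\bf S}^z_{n+r}-\frac14\Big)+\gamma h\Big({\bf S}^z_n-\frac12\Big)\Big], \tag{1}
$$

with $J\ne0$, $R\ge2$ and arbitrary real $J_r$. The chain of [1] has $R=2$, $J_1=0$, $J_2=J_z$.

Magnons are reversed spins in the fully polarized state. In the $N$-magnon sector

$$
\hat H=N\Big(\gamma h+\sum_rJ_r\Big)-\frac J2H. \tag{2}
$$

The operator $H$ moves a magnon to an empty neighboring site with amplitude 1 and gives each pair at distance $r$ the energy $v_r=2J_r/J$. Below, energy refers to $H$ and time to the evolution $e^{-i\tau H}$. The one-magnon wave $z^n$ has energy $z+1/z$.

Explicit resolutions of unity are known for integrable models [3,4,5]. For the Bose–Hubbard chain the Bethe ansatz fails at three particles [6], and the bound states have been studied numerically [7]. Weak three-body diffraction was computed perturbatively in [8]. Exact diffractive solutions for zero-range forces in the continuum use the Sommerfeld–Malyuzhinets integral [9,10] (see also [11]). Lattice versions of this integral, on an elliptic curve, were developed for Dirichlet scatterers in [12]. Related methods apply to quarter-plane walks [13,14]. We borrow the idea of such integrals from these works, and the variable $s$ below from [1].

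Section 2 collects the two-magnon data. Section 3 solves the three-magnon problem, with the main results in Eqs. (24), (26) and (28). Section 4 treats $N$ magnons.

## 2 Two-magnon states

We allow a hop that changes a gap between $r$ and $r+1$ to carry an amplitude $t_r>0$, with $t_0=1$ and $t_r=1$ for $r\ge R$. For (1) all $t_r$ equal 1. We put $v_r=0$ for $r>R$.

The function $m_{n_2-n_1}(z_1,z_2)z_1^{n_1}z_2^{n_2}$ satisfies the two-magnon equation, apart from the hard-core condition at $n_1=n_2$, if $m_r=1$ for $r\ge R$ and

$$
t_{r-1}m_{r-1}=\Big(1+\frac{z_2}{z_1}-\frac{v_r}{\alpha}\Big)m_r-\frac{z_2}{z_1}t_rm_{r+1},\qquad \alpha=z_1+\frac1{z_2},\quad r\geq1 . \tag{3}
$$

The Jost function is $f=m_0$, and we write $f_{ab}=f(z_a,z_b)$. The two-magnon scattering factor is $-f_{12}/f_{21}$. We need three properties.

**(a)** Each $m_r$ is a real polynomial in $z_2/z_1$ and $1/\alpha$. Hence $m_r(1/z_1,1/z_2)=m_r(z_2,z_1)$. If $z_2/z_1\to0$ with $1/\alpha$ bounded, then

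$$
f(z_1,z_2)=\prod_{r=1}^R\frac{1-v_r/\alpha}{t_{r-1}}+o(1). \tag{4}
$$

In particular, $f$ does not vanish identically when either argument is fixed.

**(b)** By (3), the Wronskian $t_r[z_2m_{r+1}(z_1,z_2)m_r(z_2,z_1)-z_1m_{r+1}(z_2,z_1)m_r(z_1,z_2)]$ is independent of $r$. Therefore

$$
z_2m_1(z_1,z_2)f_{21}-z_1m_1(z_2,z_1)f_{12}=z_2-z_1. \tag{5}
$$

**(c)** Let $z_1z_2=e^{iK}\neq-1$ with $K$ real, and $|z_2|<|z_1|$. The solution then decays in $r$, and $m_1/f$ is proportional to a resolvent element of a self-adjoint Jacobi matrix. So the zeros of $f$, as a function of the pair energy, are real and simple. They are the bound pairs (dimers), and their energies $E(K)$ are locally real analytic.

We assume $f(z,z)\not\equiv0$. This always holds for (1), where $f(z,z)\to1$ as $z\to\infty$.

## 3 The three-magnon problem

### 3.1 The Bethe waves

Fix the total wave number $k$ and put $\kappa=e^{ik}$. Write the wave function as $\kappa^{n_2}\psi_n$, where $n=(x,y)=(n_2-n_1,n_3-n_2)$, and let $|n|=x+y$. Then

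$$
\begin{aligned}
(H\psi)_{x,y}={}&t_x\psi_{x+1,y}+t_{x-1}\psi_{x-1,y}+t_y\psi_{x,y+1}+t_{y-1}\psi_{x,y-1}\\
&+\kappa t_xt_{y-1}\psi_{x+1,y-1}+\kappa^{-1}t_{x-1}t_y\psi_{x-1,y+1}+(v_x+v_y)\psi_{x,y}+(W\psi)_{x,y},
\end{aligned} \tag{6}
$$

where $x,y\geq1$ and $\psi=0$ on the axes. For (1), $W$ is multiplication by $v_{x+y}$. We allow $W$ to be any Hermitian matrix supported in $|n|\le L$, where $L=2R-1$.

This class contains the Bose–Hubbard chain with on-site interaction $v_1\neq0$. Shift the $j$-th ordered boson by $j$ sites, take $R=2$, $t_1=\sqrt2$, $v_2=0$, and let $W$ correct the matrix elements of the triply occupied site. Here $f(z,z)=-v_1/(\sqrt2\alpha)\not\equiv0$.

For a complex energy $\zeta$, the triples with $z_1z_2z_3=\kappa$ and $\sum_j(z_j+1/z_j)=\zeta$ are the roots of

$$
z^3-\Big(\frac\zeta2+is\Big)z^2+\kappa\Big(\frac\zeta2-is\Big)z-\kappa\equiv iz(z+\kappa)\big(\sigma(z)-s\big). \tag{7}
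$$

This identity defines the rational function $\sigma$. For $z_j=e^{ik_j}$ the parameter is $s=\sum_j\sin k_j$. Note that $\prod_{a<b}(1+z_az_b)=\kappa(\zeta+2\cos k)$. If this is nonzero, no root equals $-\kappa$, and every root determines $s=\sigma(z_j)$. Differentiating (7) gives

$$
iz_3(z_3+\kappa)\sigma'(z_3)=(z_3-z_1)(z_3-z_2). \tag{8}
$$

We also put

$$
\varphi=\kappa^{-1}(z_2-z_1)(z_3-z_1)(z_3-z_2),\qquad Q=\prod_{a\ne b}f_{ab}. \tag{9}
$$

Let $\mathcal Z$ be the algebraic curve $Q=0$ in the surface $z_1z_2z_3=\kappa$, $z_j\neq-\kappa$. We call $\zeta$ *regular* if the following conditions hold.

1. $\zeta+2\cos k\notin\{0,v_1,\dots,v_R\}$. Also, $\zeta$ is neither an eigenvalue of the block of $H$ on $|n|<L$ nor a critical value of $2\cos q+4\cos\frac{k-q}2$, $q\in\mathbb R$.
2. Near $\zeta$, the energy map $\mathcal Z\to\mathbb C$ is a finite unramified covering (possibly empty), and exactly one $f_{ab}$ vanishes at each point above $\zeta$.
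3. For this vanishing factor, $|z_a|\ne1$ and $|z_b|\ne1$.

The regular set is open. By (a) it is invariant under complex conjugation.

*For all but finitely many $k$, the regular values are dense in $\mathbb C$ and include all but finitely many real numbers.*

Indeed, condition 1 and the covering property exclude finitely many $\zeta$. In $(\mathbb C^*)^3$, two surfaces $f_{ab}=0$ and $f_{cd}=0$ with $\{a,b\}\neq\{c,d\}$ could share only a component $z_j=\text{const}$, which (a) rules out. By (5), $f_{12}=f_{21}=0$ forces $z_1=z_2$ and $f(z_1,z_1)=0$. So the common zeros of two factors lie on an algebraic curve. For all but finitely many $\kappa$, this curve meets $z_1z_2z_3=\kappa$ in a finite set.

For condition 3, consider the pairs $(z_a,z_b)$ with $f_{ab}=0$ and one entry $z_0$ unimodular. By (a) they form a semialgebraic set of real dimension at most one, so their energies are nowhere dense. If such an energy is real, then $s=\sigma(z_0)$ is real and the triple is invariant under $z\mapsto1/\bar z$. If the other entry $z$ is also unimodular, then $f_{ba}=\overline{f_{ab}}=0$, a case already excluded. Otherwise $\kappa=z_0z/\bar z$. A semialgebraic function on a one-dimensional set has only finitely many infinite fibers, which proves the claim.

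From now on $k$ lies outside the finite exceptional set and $\zeta$ is regular. **Every function given on $|n|\ge L$ is extended to $|n|<L$ by solving $(H-\zeta)\psi=0$ there.** By condition 1 this extension exists and is unique.

For $|n|\geq L$ put $e_n(z)=m_x(z_1,z_2)\,m_y(z_2,z_3)\,z_1^{-x}z_3^{y}$. If $|n|>L$, then $x>R$, or $y>R$, or $x=y=R$. In each case Eq. (3) gives

$$
\big((H-\zeta)e\big)_n=-\delta_{x1}f_{12}\Big(1+\frac{z_3}\kappa\Big)z_3^y-\delta_{y1}f_{23}\Big(1+\frac\kappa{z_1}\Big)z_1^{-x}. \tag{10}
$$

The right-hand sides cancel in pairs in the Bethe wave

$$
P_n(\zeta,s)=\frac1\varphi\sum_{a,b,c=1}^3\varepsilon_{abc}\,f_{ba}f_{ca}f_{cb}\,e_n(z_a,z_b,z_c). \tag{11}
$$

Hence $(H-\zeta)P$ is supported on the $L-1$ sites with $|n|=L$. The function (11) is symmetric in the $z_j\in\mathbb C^*$ and has poles only at $z_az_b=-1$. It is therefore a polynomial in $s$.

### 3.2 The diffracted waves

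Let $\operatorname{Im}\zeta\ne0$. At most one root of (7) is unimodular, since otherwise all three are and $\zeta$ is real. So $\Gamma=\{\sigma(e^{iq})\}$, oriented by increasing $q$, is a smooth simple closed curve through $\infty$ on the $s$-sphere. On $\Gamma$ we order the roots by $|z_1|>|z_2|=1>|z_3|$. There $f_{12}f_{23}\neq0$ by condition 3, and $f_{13}\ne0$ by (c).

In the domain $\Omega_+$ to the left of $\Gamma$, exactly one root $z_1$ lies outside the unit circle, and $z_1$ and $f_{12}f_{13}$ are holomorphic in $s$. In the domain $\Omega_-$ to the right, exactly one root $z_3$ lies inside, and $z_3$ and $f_{13}f_{23}$ are holomorphic in $s$. As $s\to\infty$,

$$
z_1\sim is,\qquad z_2\to-\kappa,\qquad z_3\sim i/s,\qquad z_1+1/z_3\to\zeta+2\cos k .
$$

By (4) and condition 1, the factors $f_{12},f_{13},f_{23}$ then have finite nonzero limits.

Introduce two finite sets of ordered triples of energy $\zeta$:

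$$
Z_+=\{f_{12}=0,\ |z_1|>1>|z_2|,|z_3|\},\qquad Z_-=\{f_{23}=0,\ |z_1|,|z_2|>1>|z_3|\}.
$$

By condition 2 the roots are distinct at these points, so $s$ is a local coordinate there. For a function $F$ of the ordered triple, define

$$
\mathcal I[F]=\frac1{2\pi}\int_\Gamma\omega-i\sum_{Z_+}\operatorname{Res}\omega+i\sum_{Z_-}\operatorname{Res}\omega,\qquad \omega=\frac{F\,ds}{f_{12}f_{13}f_{23}}. \tag{12}
$$

Let $r$ be a rational function such that $r(z_1)$ is regular on $\Omega_+\cup\Gamma$ and at $Z_-$, and is $O(s^{-2})$ at infinity. For $F=f_{23}\,r(z_1)$ the form $\omega$ is meromorphic in $\Omega_+$. Its possible poles there correspond one-to-one to $Z_+$, and it has no residues at $Z_-$. Cauchy's theorem gives the first of the identities

$$
\mathcal I[f_{23}\,r(z_1)]=0,\qquad \mathcal I[f_{12}\,r(z_3)]=0. \tag{13}
$$

The second holds under the same hypotheses with $z_3,\Omega_-,Z_+$ in place of $z_1,\Omega_+,Z_-$.

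For a polynomial $\rho(s)$ we define the *diffracted wave*

$$
\Xi_\rho(n;\zeta)=\mathcal I[\rho\,e_n],\qquad |n|\ge L_\rho=\max(L,\deg\rho+2). \tag{14}
$$

The integral converges because $e_n=O(s^{-|n|})$. On $\Gamma$, $|z_3|=1/|z_1|$ is bounded by a constant smaller than 1, and $|z_1|>1>|z_3|$ on $Z_\pm$. So $\Xi_\rho$ decays exponentially. By (10) and (13), it satisfies $(H-\zeta)\Xi_\rho=0$ for $|n|>L_\rho$.

With $z_2=e^{iq}$, Eq. (8) written for $z_2$ gives

$$
ds=\frac{\varphi\,dq}{Y},\qquad Y=z_1+\frac1{z_3}-z_3-\frac1{z_1},\qquad Y^2=(\zeta-2\cos q)^2-16\cos^2\frac{k-q}2 . \tag{15}
$$

The roots $z_1,z_3$ are rational in $z_2$ and $Y$, and $z_2^2Y^2$ is a quartic polynomial in $z_2$. Thus (14) is a complete elliptic integral plus algebraic terms.

For $\ell\ge L$ introduce the Wronskian

$$
\{\chi,\psi\}_\ell=\sum_{|n|\le\ell}\Big(\bar\chi_n(H\psi)_n-\overline{(H\chi)_n}\,\psi_n\Big). \tag{16}
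$$

It involves only the sites with $|n|=\ell,\ell+1$. It is independent of $\ell$ in a region where $\chi$ and $\psi$ solve the Schrödinger equation at energies $\bar\zeta$ and $\zeta$, and we then omit $\ell$. The key identities are

$$
\{P(\bar\zeta,\bar s),\Xi_\rho(\zeta)\}=\rho(s),\qquad \{\Xi_{\rho'}(\bar\zeta),\Xi_\rho(\zeta)\}=0. \tag{17}
$$

The second follows from decay. Both sides of the first are polynomials, so it suffices to prove it at a generic point $s'\in\Omega_-$, with roots $z'_j$ and $|z_3'|<1$. By (a), $\tilde P=\overline{P(\bar\zeta,\bar s')}$ is the function (11) evaluated at the triple $1/z'_j$. For large $x$ and $y$,

$$
\tilde P_{1,y}=\sum_cA_c(z_c')^{-y},\qquad \tilde P_{x,1}=\sum_cB_c(z'_c)^{x},\qquad A_3=\frac{\kappa f(z_1',z_3')f(z_2',z_3')}{(z_3'-z_1')(z_3'-z_2')},
$$

where $A_3$ is obtained from (5).

For $s\neq s'$ the two triples have no common root. Summing geometric progressions shows that, for large $\ell$, $\{P(\bar\zeta,\bar s'),e(z)\}_\ell$ is a linear combination of $(z_3/z'_c)^\ell$ and $(z'_c/z_1)^\ell$. Its increment from $\ell-1$ to $\ell$ is $\sum_{|n|=\ell}\tilde P_n((H-\zeta)e)_n$. So (10) fixes the coefficients, and this Wronskian equals

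$$
-f_{12}\Big(1+\frac{z_3}\kappa\Big)\sum_cA_c\frac{(z_3/z_c')^\ell}{z_3/z_c'-1}-f_{23}\Big(1+\frac\kappa{z_1}\Big)\sum_cB_c\frac{(z_c'/z_1)^\ell}{z_c'/z_1-1}. \tag{18}
$$

Multiply by $\rho$ and apply $\mathcal I$. By (13) every term gives zero except the one with $A_3$, which has an additional pole at $s=s'$. By (8) the residue of $\omega$ there is $i\rho(s')$. Since $\Omega_-$ lies to the right of $\Gamma$, this pole contributes $-i\cdot i\rho(s')=\rho(s')$. This proves (17). In particular, $\rho\mapsto\Xi_\rho$ is injective.

### 3.3 Real energies

Let $\lambda$ be real and regular, and let $I_\lambda$ be the set of real $s$ for which all roots are unimodular. On $I_\lambda$ we have $Q=|f_{12}f_{13}f_{23}|^2>0$. For other real $s$ the roots are $z_+,z_0,z_-$ with $|z_+|>|z_0|=1>|z_-|$. We call such an $s$ a *dimer point* if $f(z_+,z_-)=0$. Define the compactly supported measure

$$
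d\mu_\lambda(s)=\frac{|\varphi|}{4\pi^2Q}\,\mathbf 1_{I_\lambda}(s)\,ds+\sum_{\text{dimer points }s_j}\frac{|\varphi|}{2\pi|\partial_sQ|}\,\delta(s-s_j)\,ds . \tag{19}
$$

*The waves (14) have continuous boundary values $\Xi^\pm_\rho$ at $\zeta=\lambda\pm i0$, and*

$$
\Xi^+_\rho-\Xi^-_\rho=2\pi i\int\rho(s)P(\lambda,s)\,d\mu_\lambda(s), \tag{20}
$$

$$
\{\Xi^\pm_\rho,\Xi^\pm_\rho\}=\mp2\pi i\int|\rho|^2d\mu_\lambda . \tag{21}
$$

To prove this we integrate in $q$ using (15). The integrand stays bounded near $e^{iq}=-\kappa$. By condition 1 the real zeros of $Y^2$ are simple, so $1/Y$ is uniformly integrable as $\zeta\to\lambda$. By condition 3 the only poles that reach the contour are zeros of $f_{13}$ at dimer points. The arcs with $Y^2>0$, away from these poles, give equal limits from both sides. So do the residues at triples with no unimodular root. Two contributions remain.

*Arcs with $Y^2<0$.* Here $Y\to\pm i|Y|$, because $\operatorname{Im}Y$ has the sign of $\operatorname{Im}\zeta$. The two limiting triples are unimodular and differ by $z_1\leftrightarrow z_3$. Together they run once through all ordered unimodular triples, six for each interior point of $I_\lambda$. We have $dq/|Y|=|ds|/|\varphi|$ and $\varphi^2=-|\varphi|^2$. By (11), the contribution to the jump is

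$$
\frac1{2\pi i}\int_{I_\lambda}\rho\sum_{\rm orderings}\frac{\varphi\,e_n}{f_{12}f_{13}f_{23}}\,\frac{ds}{|\varphi|}=\frac i{2\pi}\int_{I_\lambda}\rho P_n\frac{|\varphi|}{Q}\,ds .
$$

*Dimer points.* By (c), near such a point $\mathcal Z$ is the graph $\zeta=2\cos q+E(k-q)$, where $z_0=e^{iq}$. Condition 2 gives $d\zeta/dq\ne0$. So the pole is simple, and $z_0$ crosses the unit circle when $\zeta$ crosses the real axis.

If $|z_0|<1$, the pole at $(z_+,z_0,z_-)$ lies to the left of $\Gamma$ and $(z_+,z_-,z_0)\in Z_+$. If $|z_0|>1$, that pole lies to the right and $(z_0,z_+,z_-)\in Z_-$. Indenting the contour shows that both limits exist and are continuous. The first minus the second is

$$
i\big(\operatorname{Res}_{(z_+,z_0,z_-)}-\operatorname{Res}_{(z_+,z_-,z_0)}-\operatorname{Res}_{(z_0,z_+,z_-)}\big)\omega=i\,\frac{\rho\,\varphi P_n}{\partial_sQ},
$$

with $\varphi$ taken at $(z_+,z_0,z_-)$. Here we used that the other three orderings have no pole.

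This proves (20) for a measure that agrees with (19) up to the phases of its atoms. Inserting (20) into the Wronskian and using the limits of (17) gives (21) for the same measure. For $\operatorname{Im}\zeta>0$, decay implies

$$
i\{\Xi_\rho,\Xi_\rho\}_\ell=2\operatorname{Im}\zeta\sum_{|n|>\ell}|\Xi_\rho(n)|^2\ge0 .
$$

Hence $\int|\rho|^2d\mu_\lambda\ge0$ for every polynomial $\rho$. By the Weierstrass theorem the measure is positive, so it is exactly (19).

### 3.4 The Green function and the bound states

For $|\nu|=L$ and $j=0,\dots,L-2$ define a square matrix and a vector:

$$
M_{\nu j}(\zeta)=\big((H-\zeta)\Xi_{s^j}\big)_\nu,\qquad b_\nu(\zeta,s)=\big((H-\zeta)P(\zeta,s)\big)_\nu . \tag{22}
$$

We identify polynomials of degree at most $L-2$ with their coefficient vectors. If $\zeta$ is not real and $M\rho=0$, then $\Xi_\rho$ is a square-summable solution at a non-real energy. It therefore vanishes, and $\rho=0$. So $M$ is invertible, and

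$$
\Psi(\zeta,s)=P(\zeta,s)-\Xi_{T(\cdot,s)}(\zeta),\qquad T(s',s)=\sum_{j=0}^{L-2}(s')^j\big(M^{-1}b(s)\big)_j, \tag{23}
$$

solves $H\Psi=\zeta\Psi$ at every site.

*Let $G(\zeta)=(H-\zeta)^{-1}$, and let $\chi$ be supported in $|n|\le\ell$ with $\ell\ge L$. Then*

$$
(G(\zeta)\chi)_n=\Xi_\rho(n;\zeta)\quad(|n|\ge\ell),\qquad \rho(s)=\sum_n\overline{\Psi_n(\bar\zeta,\bar s)}\,\chi_n . \tag{24}
$$

Indeed, the block of $H$ on $|n|>\ell$ is self-adjoint. So a square-summable solution in this region is determined by its $\ell-1$ boundary values on $|n|=\ell$. The waves $\Xi_{s^j}$ with $j\le\ell-2$ are $\ell-1$ independent solutions of this kind. Hence $G\chi=\Xi_\rho$ on $|n|\geq\ell$ for some $\rho$ of degree at most $\ell-2$. By (17), $\rho(s)=\{\Psi(\bar\zeta,\bar s),G\chi\}$, and by (16) this is the sum in (24).

Equation (24) and $G(\zeta)^*=G(\bar\zeta)$ give every element $G_{nn'}$ with $\max(|n|,|n'|)\ge L$. The remaining elements follow by solving the equation on $|n|<L$. Consequently all elements have continuous boundary values at real regular $\lambda$ where the matrices $M^\pm=M(\lambda\pm i0)$ are invertible.

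*A real regular $\lambda$ is an eigenvalue of $H$ if and only if*

$$
\det M^+(\lambda)=0 . \tag{25}
$$

*The eigenspace is $\{\Xi^+_\rho:M^+\rho=0\}$. Equation (25) cannot hold if $I_\lambda\ne\emptyset$.*

Suppose that $M^\pm\rho=0$ for one of the signs. Then $\Xi_\rho^\pm$ solves the equation everywhere, so its Wronskian with itself vanishes. By (21), $\rho=0$ on the support of $\mu_\lambda$. By (20), $\Xi^+_\rho=\Xi_\rho^-$, and thus $\ker M^+=\ker M^-$.

If $I_\lambda\ne\emptyset$, it contains an interval, because the zeros of $Y^2$ are simple. Then $\rho=0$. If $I_\lambda=\emptyset$, then $|z_3|$ stays away from 1 on the contour and $\rho$ cancels all dimer poles. So $\Xi_\rho^+$ decays exponentially and belongs to the eigenspace.

Conversely, let $\Pi_\lambda$ be the eigenprojection. It is the strong limit of $(\lambda-\zeta)G(\zeta)$ as $\zeta\to\lambda$ non-tangentially from above. Fix $\ell>L$ and take $|n'|$ large. By (23) and the adjoint of (24), the column $G_{nn'}$, $|n|\le\ell$, is a bounded term plus a combination of the $\Xi_{s^j}(n;\zeta)$ with $j\le L-2$. The limits $\Xi^+_{s^j}$ are independent on $|n|\le\ell$ by (17). Hence $\Pi_\lambda\delta_{n'}$ lies in their span on this set.

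The vectors $\Pi_\lambda\delta_{n'}$ with $|n'|$ large span a dense subspace of the eigenspace, because no eigenvector has finite support. To see the latter, choose a site $(x,y)$ in such a support with largest $|n|$, and among these with largest $x$. If $|n|\ge L$, the equation fails at $(x+1,y)$. The case $|n|<L$ contradicts condition 1.

Since $\ell$ is arbitrary, every eigenvector equals some $\Xi^+_\rho$ with $\deg\rho\le L-2$. The equation on $|n|=L$ then reads $M^+\rho=0$.

### 3.5 The resolution of unity

Write $\Psi^\pm(\lambda,s)=\Psi(\lambda\pm i0,s)$.

*For either sign,*

$$
\int d\lambda\int d\mu_\lambda(s)\,|\Psi^\pm(\lambda,s)\rangle\langle\Psi^\pm(\lambda,s)|+\sum_\lambda\Pi_\lambda=1 , \tag{26}
$$

*and $\chi\mapsto\langle\Psi^\pm,\chi\rangle$ is a unitary map from the continuous subspace of $H$ onto $L^2(d\lambda\,d\mu_\lambda)$.*

The sum runs over the roots of (25) and the finitely many irregular real energies. At all these points $\Pi_\lambda$ is the limit of $(\lambda-\zeta)G(\zeta)$, with $G$ given by (24). Restoring the factor $\kappa^{n_2}$ and integrating (26) with $dk/2\pi$ gives the projector $\mathcal P_3$ on the three-magnon sector, as asked for in [1].

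For the proof, take a finitely supported $\chi$ and a regular $\lambda$ with $\det M^+\ne0$. Put $\psi=G(\lambda\mp i0)\chi$. By (16), $\{\psi,\psi\}=-2i\operatorname{Im}\langle\chi,\psi\rangle$. Equations (24) and (21) then give

$$
\mp\frac1\pi\operatorname{Im}\langle\chi,G(\lambda\mp i0)\chi\rangle=\int|\langle\Psi^\pm(\lambda,s),\chi\rangle|^2d\mu_\lambda(s).
$$

By Stone's formula, the spectral measure of $\chi$ is absolutely continuous with this density on the open set of such $\lambda$. The complement consists of eigenvalues and finitely many other points. It is countable, so it carries only point spectrum. This proves (26) and shows that the map is an isometry.

The map turns $H$ into multiplication by $\lambda$, so its range is invariant under bounded functions of $\lambda$. A function orthogonal to the range is therefore, for almost every $\lambda$, orthogonal in $L^2(\mu_\lambda)$ to all $\overline{\Psi^\pm_n(\lambda,\cdot)}$. By (17), $\{\Psi^\pm(\lambda,s),\Xi^\mp_\rho\}=\rho(s)$, so these functions span all polynomials. Polynomials are dense in $L^2(\mu_\lambda)$, and the map is onto.

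### 3.6 The scattering matrix

Let $T^+$ be the kernel (23) at $\lambda+i0$. Then

$$
\Psi^+(\lambda,s)=\Psi^-(\lambda,s)-2\pi i\int\Psi^-(\lambda,s')\,T^+(s',s)\,d\mu_\lambda(s'). \tag{27}
$$

Indeed, by (20) the difference of the two sides has the form $\Xi^-_\rho$ with $\deg\rho\le L-2$. It solves the Schrödinger equation everywhere, and $M^-$ is invertible, so it vanishes.

To identify $\Psi^\pm$, take a smooth $u(\lambda,s)$ with compact support. Let $\lambda$ be regular with $\det M^+\neq0$ on this support, and let $s$ be interior to $I_\lambda$ or on a branch of dimer points. Integration by parts shows that the Bethe wave packet $U_\tau=\int e^{-i\tau\lambda}uP\,d\mu_\lambda d\lambda$ is square-summable.

By non-stationary phase, $U_\tau$ reduces at large $|\tau|$ to the term of (11) in which the magnons, or the magnon and the dimer, are ordered according to their velocities. Its incoming and outgoing amplitudes differ by a product of two-magnon scattering factors. So $U_\tau$ describes factorized scattering.

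The error $(H-i\partial_\tau)U_\tau=\int e^{-i\tau\lambda}u\,b\,d\mu_\lambda d\lambda$ has $L-1$ components and decays faster than any power of $\tau$. Integrating the derivative of $e^{i\tau H}U_\tau$ (Cook's method) gives

$$
\lim_{\tau\to\mp\infty}e^{i\tau H}U_\tau=\int u\,\big(P-G(\lambda\pm i0)\,b\big)\,d\mu_\lambda d\lambda=\int u\,\Psi^\pm d\mu_\lambda d\lambda .
$$

The last step uses $Gb=\Xi_{T(\cdot,s)}$, which follows from (22). Thus $\Psi^+$ and $\Psi^-$ are the in- and out-states, and (27) gives the following result.

*The three-magnon scattering matrix, including the magnon–dimer and break-up channels, is the factorized one composed with the unitary operator*

$$
(\mathcal Su)(s')=u(s')-2\pi i\sum_{j=0}^{2R-3}(s')^j\int\big((M^+)^{-1}b(s)\big)_j\,u(s)\,d\mu_\lambda(s). \tag{28}
$$

*In particular, $\operatorname{rank}(\mathcal S-1)\le2R-2$.*

Equation (20) gives $M^+_{\nu j}-M^-_{\nu j}=2\pi i\int b_\nu s^jd\mu_\lambda$. Hence $\det\mathcal S=\det M^-/\det M^+$.

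### 3.7 The next-neighbor chain and the DDD states

For the chain of [1], put $g=2J_z/J\neq0$, $X=\zeta-g$, $d=\zeta+2\cos k$ and $w_\pm=\zeta/2\pm is$. Then $L=3$ and

$$
m_1=1-\frac{gz_2}{1+z_1z_2},\qquad f=1-\frac{gz_2(z_1+z_2)}{z_1(1+z_1z_2)} .
$$

The only site with $|n|<3$ is $(1,1)$, where $\psi_{1,1}=(\psi_{1,2}+\psi_{2,1})/X$. With $\Xi=\Xi_{s^j}$, $j=0,1$, the $2\times2$ matrix $M$ is

$$
\begin{aligned}
M_{(1,2),j}&=\Xi(1,3)+\Xi(2,2)+(X^{-1}-X)\,\Xi(1,2)+(X^{-1}+\kappa)\,\Xi(2,1),\\
M_{(2,1),j}&=\Xi(3,1)+\Xi(2,2)+(X^{-1}-X)\,\Xi(2,1)+(X^{-1}+\kappa^{-1})\,\Xi(1,2).
\end{aligned}
$$

The same combinations of (11) give

$$
b_{(1,2)}=\frac{g^2}{d}\Big[\frac{2+\kappa w_-+\kappa^{-1}w_+}{X}+\kappa+g-(1+\kappa X)w_-\Big], \tag{29}
$$

and $b_{(2,1)}$ is obtained by $\kappa\leftrightarrow\kappa^{-1}$, $w_+\leftrightarrow w_-$. Up to factors independent of $s$, their sum and difference are the functions $\Phi^{(0)}$ and $\Phi^{(-)}$ of [1, Eqs. (27), (28)]. Both components are linear in $s$, and the determinant of their coefficients is

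$$
\frac{ig^4\,(X^3-3X-2\cos k)}{dX},
$$

in agreement with [1, Eq. (31)].

Suppose that $I_\lambda\ne\emptyset$ and $X^3-3X\neq2\cos k$. Then the components of $b$ span $\{1,s\}$. By (28), *$\mathcal S-1$ has rank exactly two, and its kernel is the orthogonal complement of $1$ and $s$.*

The DDD states of [1] are the sums $\sum_lD_lP(\lambda,s_l)$ with $\sum_lD_lb(s_l)=0$, that is, with $\sum_lD_l=\sum_lD_ls_l=0$. By (23) they equal $\sum_lD_l\Psi^\pm(\lambda,s_l)$. Allow all $s_l$ in the support of $\mu_\lambda$, including the dimer points. The amplitude $u$ of any superposition of such states is then orthogonal to $1$ and $s$.

Conversely, any such $u\,d\mu_\lambda$ is a superposition of the three-point measures $\delta_s-l_1(s)\delta_{s_1}-l_2(s)\delta_{s_2}$, where $l_1,l_2$ are the linear interpolation polynomials for two fixed nodes. Hence *the DDD states span exactly the kernel of $\mathcal S-1$*. They are incomplete, and the two missing channels carry all the diffraction.

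## 4 The $N$-magnon problem

It was pointed out in [2] that, already for four magnons, the existence of a closed finite set of DDD wave numbers is in question. We avoid this difficulty by using derivatives in place of finite sums. For the chain of Sect. 3.7, merging three nodes $s_l$ gives the eigenfunction $\partial_s^2P$. This form extends to all $N\geq3$.

Consider (1) with $z_j=e^{ik_j}$, $k=\sum_jk_j$ and $\lambda=2\sum_j\cos k_j$. Put

$$
F_{n_1,\dots,n_N}=\sum_{\pi\in S_N}\operatorname{sgn}\pi\prod_{a<b}f_{\pi(b)\pi(a)}\prod_{j=1}^{N-1}m_{n_{j+1}-n_j}(z_{\pi(j)},z_{\pi(j+1)})\prod_{j=1}^Nz_{\pi(j)}^{n_j}. \tag{30}
$$

*There is a nonzero differential operator $\mathcal D$ in the $k_j$, with coefficients rational in the $z_j$, which commutes with multiplication by $k$ and $\lambda$ and satisfies*

$$
H\,\mathcal DF=\lambda\,\mathcal DF,\qquad \mathcal DF\not\equiv0 . \tag{31}
$$

If no two consecutive gaps are both at most $R$, the equation splits into one- and two-magnon equations. Then $(H-\lambda)F=0$ by (3) and the pairwise cancellation of the hard-core terms, as in (11).

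Now suppose that the gaps $n_{j+1}-n_j$ and $n_{j+2}-n_{j+1}$ are both at most $R$. Each term of $(H-\lambda)F$ has the form

$$
C(z)\,(z_az_bz_c)^{n_j}\prod_{l\ne j,j+1,j+2}z_{\pi(l)}^{n_l}, \tag{32}
$$

where $(a,b,c)=(\pi(j),\pi(j+1),\pi(j+2))$. The rational function $C$ depends only on $\pi$, on $j$ and on the gaps truncated at $R+1$. So only finitely many $C$ occur. The vector field

$$
V_{abc}=(\sin k_b-\sin k_c)\partial_{k_a}+(\sin k_c-\sin k_a)\partial_{k_b}+(\sin k_a-\sin k_b)\partial_{k_c}
$$

annihilates $\lambda$, $z_az_bz_c$ and the remaining $z_l$. Thus each nonzero term (32) is annihilated by one of finitely many first-order operators $V_{abc}\circ C^{-1}$. Let $p$ be their number.

These operators have a nonzero common left multiple (Ore's property [15]), as a dimension count shows. Use $k,\lambda,k_3,\dots,k_N$ as local coordinates. Each $V_{abc}$ is then a combination of $\partial_{k_3},\dots,\partial_{k_N}$ with rational coefficients. Operators of order at most $\ell$ in these derivatives form a left vector space over $\mathbb C(z)$ of dimension $\binom{\ell+N-2}{N-2}$. Principal symbols multiply, so the left multiples of one first-order operator form a subspace of codimension $\binom{\ell+N-3}{N-3}$. For $\ell>(p-1)(N-2)$, the $p$ subspaces share a nonzero element $\mathcal D$.

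This $\mathcal D$ annihilates all terms (32), which gives the equation in (31). Where all gaps exceed $R$, $\mathcal DF$ is a sum of $N!$ distinct exponentials with polynomial coefficients. Their leading parts are nonzero multiples of the principal symbol of $\mathcal D$. Hence $\mathcal DF\neq0$ for generic wave numbers.

The functions (31) grow polynomially, but they yield normalizable states. Let $u$ be smooth and supported in a small ball of generic real wave numbers, and let $\mathcal D^t$ be the formal transpose of $\mathcal D$. Then

$$
\int e^{-i\tau\lambda}\,u\,\mathcal DF\,d^Nk=\int e^{-i\tau\lambda}\,(\mathcal D^tu)\,F\,d^Nk . \tag{33}
$$

The left side solves the time-dependent Schrödinger equation exactly. The right side is an ordinary square-summable Bethe wave packet, so its scattering is factorized. Choosing functions $u$ with disjoint supports and $\mathcal D^tu\neq0$, we obtain *an infinite-dimensional space of states that scatter without diffraction in every $N$-magnon sector*.

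## 5 Summary and discussions

Adding $2R-2$ elliptic integrals (14) to a Bethe wave gives the exact three-magnon scattering states (23). From them we obtained the Green function (24), the bound-state equation (25), the resolution of unity (26) and the scattering matrix (28). These results hold for all couplings in (1) and for the Bose–Hubbard chain. For the chain of [1] they show that the DDD states span exactly the non-diffracting subspace, which generically has codimension two at fixed energy and total wave number.

Finitely many total wave numbers were excluded, which does not affect $\mathcal P_3$. At finitely many irregular energies the criterion (25) does not apply, and any bound states there are obtained from the poles of (24).

For $N\ge4$ we obtained the exact states (31) and (33), but not a complete system. It also remains open whether finite sums of pure Bethe exponentials can solve the four-magnon problem at generic wave numbers.
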